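# Wong–Zakai approximation of Marcus SDEs in total variation, without moments or ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wong–Zakai scheme for a Lévy-driven Marcus equation is known to have weak order one for smooth test functions when the noise has exponential moments. We show that this moment condition cannot be removed: for $\alpha$-stable noise the worst-case error with $n$ equal steps has exact order $(\log n)^{-\alpha}$. We then construct a random grid with $O(n)$ points on average on which the scheme has order one in total variation, with an error expansion to all orders. The large jumps are arbitrary. Neither ellipticity nor Hörmander's condition is needed: the result covers all linear equations, all analytic equations on compact manifolds, and all uniformly hypoelliptic equations with $C_b^\infty$ coefficients.

## 1. Introduction and results

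Let $Z$ be a Lévy process in $\mathbb R^m$ with Gaussian covariance $\Sigma$ and Lévy measure $\nu$. Consider the Marcus equation (see [19])
$$dX_t=V_0(X_t)\,dt+\sum_{i=1}^mV_i(X_t)\diamond dZ^i_t,\qquad X_0=x,\quad t\in[0,1].$$
Let $\Phi_{(t,z)}$ be the time-one flow of $tV_0+\sum_i z^iV_i$. The Wong–Zakai scheme with step $h=1/n$ is
$$x_0=x,\qquad x_k=\Phi_{y_k}(x_{k-1}),\qquad y_k=(h,\zeta_k),\quad \zeta_k=Z_{kh}-Z_{(k-1)h}.\tag{1}$$
We write $X^{(n)}=x_n$. As in [1], flows of ordinary differential equations are taken as exact.

### 1.1 Previous results

Kosenkova, Kulik and Pavlyukevich [1] proved that $\mathbf Ef(X^{(n)})-\mathbf Ef(X_1)=O(1/n)$ for $f\in C^4_b$, provided $\nu$ has an exponential moment of sufficiently high order. This excludes non-Gaussian stable noise, and they report being unable to find tractable weaker conditions in general. Pavlyukevich and Thipyarat [2] proved strong order $1/2$, again under exponential moments.

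For Brownian noise, the Talay–Tubaro error expansion [3] extends to bounded measurable $f$ under a uniform Hörmander condition (Bally–Talay [4]; see also [7]). Kusuoka [6] treated Gaussian flow-based schemes under the weaker UFG condition, which goes back to Kusuoka and Stroock [5].

For Itô equations with jumps, rates and expansions are known for smooth $f$ under moment conditions [8, 9, 10]. Results for densities or total variation are known under ellipticity [11, 12, 13]. I know of no earlier total variation rate for (1) with jumps, and no total variation expansion for a jump equation under a general Hörmander condition.

### 1.2 The vector fields

For a word $I=(i_1,\dots,i_k)$ in $\{0,\dots,m\}$ put
$$V_I=V_{i_1}\cdots V_{i_k},\qquad V_{[I]}=[V_{i_1},[V_{i_2},\dots,V_{i_k}]].$$
The fields are smooth. The state space $M$ is either a compact manifold or $\mathbb R^d$. In the second case we assume that all functions $V_Ix^j$ grow at most linearly. This is used only to exclude explosion of solutions and of flows.

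Put $\|f\|_k=\max_{|I|\le k}\|V_If\|_\infty$. Let $\mathcal A$ be the algebra of smooth functions with all these norms finite. Let $\mathcal I_\ell$ be the set of nonempty words of length at most $\ell$ whose last letter is not $0$.

**(UFG)** For some $\ell$ and every $I\in\mathcal I_{\ell+1}$, we have $V_{[I]}=\sum_{J\in\mathcal I_\ell}c_I^JV_{[J]}$ with $c_I^J\in\mathcal A$.

The condition holds in each of the following cases.

* The fields are $C_b^\infty$ and satisfy the uniform parabolic Hörmander condition $\sum_{I\in\mathcal I_\ell}V_{[I]}V_{[I]}^\top\ge c\,\mathrm{Id}$.
* The fields are affine, since they then generate a finite-dimensional Lie algebra.
* $M$ is compact and analytic, and the fields are analytic. The ring of analytic germs is Noetherian, which gives the relations locally. They persist when $\ell$ increases and can be patched by a partition of unity.

In the last two cases the law of $X_1$ may be singular.

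### 1.3 The noise and the grid

We use the following condition on the noise alone.

**(ND)** There are $\alpha\in(0,2)$, $r_0\in(0,1]$ and a finite measure $\sigma$ on $S^{m-1}$, possibly zero, such that
$$\nu(A)\ge\int\!\!\int_0^{r_0}1_A(r\theta)\,\frac{dr}{r^{1+\alpha}}\,\sigma(d\theta)\quad\text{for all Borel }A,\qquad \Sigma+\int\theta\theta^\top\sigma(d\theta)>0 .$$

Call $Z$ **stable-like** if its coordinates split into independent blocks, each of one of two types.

* *Index $\alpha_j=2$:* the Gaussian part is nondegenerate and the Lévy measure is arbitrary.
* *Index $\alpha_j<2$:* there is no Gaussian part, the block satisfies (ND) with exponent $\alpha_j$, and its Lévy measure satisfies $\nu_j(|z|>r)\le Cr^{-\alpha_j}$ for $r\le1$.

The drift and the jumps larger than 1 are unrestricted. Every nondegenerate stable process qualifies, including asymmetric and cylindrical ones.

Define the *size* of a jump $z$ of block $j$ as $[z]=|z|^{\alpha_j}$. Put
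$$\Lambda=\sup_{0<s\le1}s\,\nu([z]>s)<\infty,\qquad \kappa=\tfrac12(1+\Lambda)^{-2}.$$

**The grid.** To *process* an open time interval of length $s$, cut it at all its jumps of size greater than $s$. Pieces of length at least $\kappa s$ are declared *cells*. Shorter pieces are processed in turn. Start with $(0,1)$, and let $\mathcal N$ be the final number of cells.

**The scheme.** On each cell run the Wong–Zakai scheme with $n$ equal steps, using the left limit of $Z$ at the right endpoint. At each cut point $t$ apply $\Phi_{(0,\Delta Z_t)}$. Call the final value $Y^{(n)}$.

The cells depend neither on $n$ nor on the vector fields. The scheme evaluates at most $(n+1)\mathcal N$ flows.

### 1.4 Results

**Theorem 1.** *Let $Z$ be stable-like and assume (UFG). Then $\mathbf Ee^{c\mathcal N}<\infty$ for some $c>0$. There are finite signed measures $\omega_1,\omega_2,\dots$ such that, for all $q,n\ge1$,*
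$$\Big\|\mathrm{Law}(Y^{(n)})-\mathrm{Law}(X_1)-\sum_{j=1}^{q-1}n^{-j}\omega_j\Big\|_{TV}\le C_q\,n^{-q}.\tag{2}$$
*The constants $C_q$ and the norms $\|\omega_j\|_{TV}$ are bounded uniformly in $x$.*

Thus the total variation error is $O(1/n)$. Richardson extrapolation of $Y^{(n)},Y^{(2n)},\dots,Y^{(qn)}$ gives bias $O(n^{-q})\|f\|_\infty$ for every bounded measurable $f$, with $O(n)$ flows on average. Section 6.4 shows that exact simulation of the increments is not needed.

**Theorem 2.** *Assume (UFG), (ND), and $\int_{|z|>1}e^{\lambda|z|}\nu(dz)<\infty$ for all $\lambda$. Then the uniform scheme $X^{(n)}$ has an expansion of the form (2).*

**Theorem 3.** *(a) There are $C_b^\infty$ fields $V_0,V_1$ on $\mathbb R^3$ satisfying (UFG), a function $f\in C_b^\infty$ and a constant $C_*$ with the following property. For every real Lévy process there are $c,C>0$ such that, for $x=0$ and all large $n$,*
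$$\mathbf Ef(X^{(n)})-\mathbf Ef(X_1)\ge c\,\nu(|z|>C_*\log n)-Cn^{-1/8}.$$

*(b) If the fields are $C_b^\infty$, $f\in C_b^4$, and $\nu(|z|>u)=O(u^{-\alpha})$ as $u\to\infty$, then*
$$|\mathbf Ef(X^{(n)})-\mathbf Ef(X_1)|=O((\log n)^{-\alpha}).$$

*(c) If, for a given $Z$, the uniform scheme has weak order one for all $C_b^\infty$ equations satisfying (UFG) and all $f\in C_b^\infty$, then $\nu$ has exponential moments of all orders.*

So the moment condition in Theorem 2 is necessary. For $\alpha$-stable noise with $\alpha<2$, the worst-case rate on the uniform grid is exactly $(\log n)^{-\alpha}$.

Theorems 1 and 2 require smooth coefficients and (UFG), so they do not contain the $C^4$ result of [1].

**Method.** We first prove Theorem 2 with constants that depend on the vector fields only through the $c_I^J$. Every cell, however short, can be rescaled to satisfy that theorem with the same constants. The large jumps between cells then cost nothing, because no measurable map increases total variation distance.

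The proof uses several known ideas: the correctors of [3], integration by parts in jump sizes [16], a bracket induction in the spirit of Norris [15], interpolation between smooth and total variation distances [14], and jump-adapted grids [17].

## 2. Preliminaries

In Sections 2–5 we assume the hypotheses of Theorem 2 and $\mathbf EZ_1=0$. Constants depend only on the orders of the derivatives, moments and expansions involved, and on the following **data**:

* $m$, $\ell$, $\alpha$, $r_0$ and a positive lower bound for the matrix in (ND);
* upper bounds for $|\Sigma|$, for $\sigma(S^{m-1})$, for each $\int|z|^2e^{\lambda|z|}\nu(dz)$ and for each $\|c_I^J\|_k$.

Write $\mu_n=\mathrm{Law}(X^{(n)})$.

List the fields $V_{[I]}$, $I\in\mathcal I_\ell$, as a row $U=(U_1,\dots,U_N)$ with $U_i=V_i$ for $i\le m$. Let $e_I$ be the corresponding basis of $\mathbb R^N$, and put $U_0=V_0$. Let $|f|_k$ be the largest supremum norm of a derivative of $f$ of order at most $k$ along $U_1,\dots,U_N$. This norm involves no derivative along $V_0$.

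By (UFG), the $\mathcal A$-module generated by $U$ is stable under each $\operatorname{ad}V_i$, hence under each $\operatorname{ad}U_j$. So there are matrices $C_j$ over $\mathcal A$ with
$$[U_j,U]=UC_j\quad(0\le j\le N),\qquad C_ie_I=e_{iI}\quad(0\le i\le m,\ |I|<\ell).$$

For $y\in\mathbb R^{1+N}$ let $\Phi_y$ be the time-one flow of $\sum_jy^jU_j$. This extends the earlier notation for $y\in\mathbb R^{1+m}$. Define matrices $R$ and $T$ by
$$\partial_tR(ty,x)=R(ty,x)\sum_jy^jC_j(\Phi_{ty}x),\quad R(0,x)=\mathrm{Id},\qquad T(y,x)=\int_0^1R(ty,x)\,dt .$$
Then $(D\Phi_{ty})^{-1}U(\Phi_{ty}x)=U(x)R(ty,x)$, since both sides solve the same linear equation. Together with variation of constants, this gives the identities of row vectors
$$U(g\circ\Phi_y)=\big((Ug)\circ\Phi_y\big)R^{-1},\qquad (\partial_{y^1},\dots,\partial_{y^N})(g\circ\Phi_y)=U(g\circ\Phi_y)\,T.\tag{3}$$

Let $\mathcal F$ be the class of smooth $\varphi(y,x)$ such that each mixed derivative, in $y$ and along $U_0,\dots,U_N$, is bounded by some $Ce^{C|y|}$.

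**Lemma 1.** *The entries of $R^{\pm1}$ and $T$ lie in $\mathcal F$. If $g\in\mathcal A$, then $g\circ\Phi_y\in\mathcal F$, and its derivatives of order $k$ are bounded by $Ce^{C|y|}\|g\|_{k\ell}$.*

*Proof.* Formula (3) also holds for the longer row $(U_0,U)$, with enlarged matrices, and then covers $U_0$ and $\partial_{y^0}$. Argue by induction on the order, for both sets of matrices. Order zero is Gronwall's inequality. By (3), derivatives of order $k$ of $g\circ\Phi_y$ involve only derivatives of lower order of the matrices and of the functions $(U_jg)\circ\Phi_y$. Differentiating the linear equations for $R^{\pm1}$ and applying Gronwall's inequality then bounds their derivatives of order $k$. ∎

Dynkin's formula applied to $|z|^2\prod_i\cosh(\lambda z^i)$ gives $\mathbf E|y_1|^2e^{\lambda|y_1|}\le Ch$. Also $\mathbf Ey_1=(h,0)$. So for $\varphi\in\mathcal F$ with $\varphi(0,\cdot)=0$ and $p\ge2$, Taylor's formula gives
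$$|\mathbf E\varphi(y_1,x)|+\mathbf E|\varphi(y_1,x)|^p\le Ch.\tag{4}$$
For such $\varphi$, adapted $H$ and $k\le n$, the Burkholder–Rosenthal inequality yields
$$\mathbf E\max_{l\le k}\Big|\sum_{j\le l}H_{j-1}\varphi(y_j,x_{j-1})\Big|^p\le Ch\sum_{j\le k}\mathbf E|H_{j-1}|^p.\tag{5}$$

Put $B_0=\mathrm{Id}$ and $B_k=B_{k-1}R(y_k,x_{k-1})$. Let $b_k$ consist of the first $m$ columns of $B_{k-1}T(y_k,x_{k-1})$. By (3),
$$\nabla_{\zeta_k}\,g(x_l)=(Ug)(x_l)\,B_l^{-1}b_k\qquad(k\le l).\tag{6}$$

**Lemma 2.** *The variables $\max_k|B_k^{\pm1}|$ and $\max_k|b_k|$ are bounded in every $L^p$. So is each derivative of a given order $r$ of $B_l^{\pm1}$ or $b_l$ with respect to the coordinates of $\zeta_1,\dots,\zeta_n$. The bounds are uniform in $n$ and in all indices.*

*Proof.* We have
$$B_l=\mathrm{Id}+\sum_{j\le l}B_{j-1}(R-\mathrm{Id})(y_j,x_{j-1}),$$
and a similar identity for $B_l^{-1}$. Apply (5) and Gronwall's inequality. For $b_k$, use also $\mathbf E\max_ke^{\lambda|y_k|}\le e^\lambda+n\,\mathbf E|y_1|^2e^{\lambda|y_1|}\le C$.

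Now induct on $r$, and apply a derivative $\partial^r$ of order $r$ to the displayed identity. By (6), the $j$-th summand becomes $(\partial^rB_{j-1})(R-\mathrm{Id})$ plus boundedly many terms $H_{j-1}\varphi(y_j,x_{j-1})$. Here $\varphi\in\mathcal F$, and $H_{j-1}$ is a polynomial in derivatives of order less than $r$ of $B_{j-1}^{\pm1}$ and of the $b_k$ with $k<j$.

Unless $j$ is one of the at most $r$ differentiated indices, $\varphi$ is a derivative of $R-\mathrm{Id}$ in $x$ only, so $\varphi(0,\cdot)=0$. The exceptional terms are bounded in $L^p$ individually, and the sum of the others by (5). Then (5) and Gronwall's inequality bound $\partial^rB_l$. The bounds for $B_l^{-1}$ and $b_l$ follow from the product rule. ∎

## 3. The expansion for smooth test functions

**Proposition 3.** *There are linear functionals $\omega_j$ on $C_c^\infty(M)$, with $\omega_0(f)=\mathbf Ef(X_1)$, such that for each $q$ and some $K'\ge1$,*
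$$\Big|\mu_n(f)-\sum_{j<q}n^{-j}\omega_j(f)\Big|\le Cn^{-q}|f|_{K'}.$$

*Proof.* Let $\bar{\mathcal A}$ be the completion of $\mathcal A$ in the norms $\|\cdot\|_k$. It is a Fréchet space of continuous functions. In this proof, $O(h^j)$ denotes a term whose $k$-th norm is at most $Ch^j\|f\|_{k'}$, for every $k$ and some $k'$ depending on $k$.

Put $Q_hf=\mathbf E\,f\circ\Phi_{(h,Z_h)}$. By Lemma 1, $Q_h$ acts on $\bar{\mathcal A}$. Repeated use of Dynkin's formula for the Lévy process $(t,Z_t)$ gives
$$Q_hf=f+\sum_{i=1}^q\frac{h^i}{i!}L_if+O(h^{q+1}).\tag{7}$$
The $L_i$ are continuous on $\bar{\mathcal A}$, and $L_1=L$ is the generator of $X$.

*Step 1: stability.* Let $Jf$ be the column of all derivatives of $f$ of order at most $r$ along $U_0,\dots,U_N$. Commuting fields gives $J(V_if)=V_iJf+G_iJf$, with matrices $G_i$ over $\mathcal A$. Solving this transport equation along characteristics gives
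$$J(f\circ\Phi_y)(x)=S(y,x)\,(Jf)(\Phi_yx),$$
where $S$ is defined like $R$, with $G_i$ in place of $C_i$. By (4), $\mathbf E|wS(y_1,x)|^2\le1+Ch$ for every unit row $w$. Hence $\sup|JQ_hf|\le(1+Ch)\sup|Jf|$, and
$$\|Q_h^kf\|_r\le C\|f\|_{r\ell}\qquad(kh\le1).\tag{8}$$

*Step 2: the exact semigroup.* Let $P_tf(x)=\mathbf Ef(X_t)$. Itô's formula and density give $P_hf=f+\int_0^hP_tLf\,dt$ for $f\in\bar{\mathcal A}$. Thus $\|(P_h-Q_h)f\|_0\le Ch^2\|f\|_{k'}$. Telescoping and (8) show that $Q_{t/n}^nf\to P_tf$ uniformly.

By (8) and Landau's inequality $\|V_ig\|_0^2\le4\|g\|_0\|V_i^2g\|_0$, this convergence holds in $\bar{\mathcal A}$. So $P_t$ satisfies (8) for $t\le1$. Moreover, (7) and (8) give $Q_{h/k}^kf=f+hLf+O(h^2)$ uniformly in $k$, so the same holds for $P_hf$. Therefore $t\mapsto P_tf$ is smooth in $\bar{\mathcal A}$, with derivative $LP_tf=P_tLf$.

*Step 3: correctors.* Put $u_0(t)=P_tf$. For $k\ge1$, use Duhamel's formula to solve
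$$(\partial_t-L)u_k=\sum_{i=2}^{k+1}\frac{(L_i-\partial_t^i)\,u_{k+1-i}}{i!},\qquad u_k(0)=0 .$$
By (7), $u=\sum_{j<q}h^ju_j$ satisfies $Q_hu(t)-u(t+h)=O(h^{q+1})$. Summing over the steps gives $\|Q_h^nf-u(1)\|_0\le Ch^q\|f\|_{K'}$. This is the assertion with $\|f\|_{K'}$ in place of $|f|_{K'}$.

*Step 4: removing derivatives along $V_0$.* Apply Steps 1–3 on $\mathbb R\times M$, with drift $\partial_t+V_0$ and starting point $(0,x)$. The fields $U_1,\dots,U_N$ and the data are unchanged. Use the test function $\chi(t)F(t,x)$, where
$$F(t,x)=f(\Phi_{(1-t,0)}x),\qquad \chi\in C_c^\infty(\mathbb R),\quad\chi(1)=1.$$
It equals $f$ at $t=1$, and $(\partial_t+V_0)F=0$. In any word, commute the drift factors to the right. Only derivatives of $F$ along $U_1,\dots,U_N$ remain. So (3) gives $\|\chi F\|_{K'}\le C|f|_{K'}$. ∎

## 4. Smoothing by the scheme

**Proposition 4.** *There are $K\ge1$ and $\delta_0>0$ with the following property. If $\delta\le\delta_0$ and $n\ge\delta^{-K}$, there is a measure $0\le\mu'\le\mu_n$ such that, for all $p,r\ge1$, all $j_1,\dots,j_r\in\{1,\dots,N\}$ and all $f\in C_c^\infty(M)$,*
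$$\|\mu_n-\mu'\|_{TV}\le C_p\delta^p,\qquad |\mu'(U_{j_1}\cdots U_{j_r}f)|\le C_r\,n\,\delta^{-Kr}\|f\|_\infty .$$
*The lower bound on $\nu$ in (ND) is needed only at radii at least $\delta^K$.*

The factor $n$ will be harmless because its power does not grow with $r$.

### 4.1 Descending through the brackets

By (ND), each $\gamma\in\mathbb R^m$ satisfies at least one of
$$\text{(G)}\quad\gamma^\top\Sigma\gamma\ge c|\gamma|^2,\qquad\qquad\text{(J)}\quad\sigma\{\theta:|\gamma\cdot\theta|\ge c|\gamma|\}\ge c .$$

For a row $w$ with $|w|\le2$ and a column $g\in\mathcal A^N$, put
$$\langle g\rangle_k=wB_k\,g(x_k),\qquad D_ig=V_ig+C_ig\quad(0\le i\le m).$$
We use only finitely many $g$, obtained from basis vectors by applying the $D_i$. The pair $(x_k,wB_k)$ is a Markov chain.

Below, "with high probability" (w.h.p.) means with probability tending to 1 as the small parameter $\eta$ or $\delta$ tends to 0. This convergence and the symbols $O_P$ are uniform in $x$, $w$, admissible $h$, and all equations with the given data.

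By (5), for $s\in h\mathbb N$ with $s\le1$,
$$\max_{kh\le s}\big(|wB_k-w|+|\langle g\rangle_k-\langle g\rangle_0|+|y_k|\big)=O_P(\sqrt s),\qquad\sum_{kh\le s}|y_k|^2=O_P(s).\tag{9}$$
While $|wB_{k-1}|\le3$ and $|y_k|\le1$, Taylor's formula gives
$$\langle g\rangle_k-\langle g\rangle_{k-1}=\sum_{i=0}^my_k^i\langle D_ig\rangle_{k-1}+\frac12\sum_{i,j=0}^my_k^iy_k^j\langle D_iD_jg\rangle_{k-1}+O(|y_k|^3).\tag{10}$$

**Lemma 5.** *Let $\beta=3+4/\alpha$ and $h\le\eta^{3\beta}$. Suppose $|\langle D_ig\rangle_0|\ge\eta$. Then w.h.p. there is $k$ with $kh\le2\eta^3$ at which the following holds.*

* *If $i\ge1$, then $|\langle g\rangle_k|\ge\eta^\beta$.*
* *If $i=0$, then one of $|\langle g\rangle_k|$, $|\langle D_jg\rangle_k|$, $|\langle D_jD_{j'}g\rangle_k|$ with $j,j'\ge1$ is at least $\eta^\beta$.*

*Proof.* Choose $s\in h\mathbb N\cap[\eta^3,2\eta^3]$. Put $\gamma_k=(\langle D_jg\rangle_k)_{1\le j\le m}$ and $\gamma=\gamma_0$. If $i\ge1$ then $|\gamma|\ge\eta$.

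*Case $i\ge1$ and (G).* By (5), the martingale sum $\sum_{kh\le s}\zeta_k\cdot(\gamma_{k-1}-\gamma)$ has variance $O(s^2)$. Summing (10) therefore gives
$$\langle g\rangle_{s/h}=\langle g\rangle_0+\gamma\cdot Z_s+O_P(\eta^3).$$
Because of its Gaussian component, $\gamma\cdot Z_s$ has a density bounded by $C\eta^{-5/2}$. So w.h.p. $|\langle g\rangle_0+\gamma\cdot Z_s|\ge\eta^{11/4}$, which dominates the error.

*Case $i\ge1$ and (J).* Let $r=\eta^{4/\alpha}\le\eta^2$. By (ND), $Z$ has an independent compound Poisson component, with rate of order $r^{-\alpha}=\eta^{-4}$, whose jumps satisfy $r\le|z|\le2r$ and $|\gamma\cdot z|\ge c\eta r$. W.h.p. its first jump $z$ occurs before time $s$. In the step $k$ containing it, $\zeta_k=z+O_P(\sqrt h)$. By (9) and (10),
$$\langle g\rangle_k-\langle g\rangle_{k-1}=\gamma\cdot z+O_P\big(r\eta^{3/2}+r^2+\sqrt h\big).$$
The error is of smaller order than $\eta r$. So w.h.p. one of the two values has modulus at least $c\eta r/3\ge\eta^\beta$.

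*Case $i=0$.* Stop when some $|\langle D_jg\rangle_k|$ or $|\langle D_jD_{j'}g\rangle_k|$ with $j,j'\ge1$ reaches $\eta^3$. If this happens by time $s$, we are done. The stopped martingale $\sum\zeta_k\cdot\gamma_{k-1}$ is $O_P(\eta^3\sqrt s)$ at time $s$. So on the event that we have not stopped, (9) and (10) give
$$\langle g\rangle_{s/h}-\langle g\rangle_0=s\langle D_0g\rangle_0+O_P\big(\eta^3\sqrt s+s^{3/2}\big).$$
The main term has modulus at least $\eta^4$, and the error is $O_P(\eta^{9/2})$. Since $\beta>4$, the claim follows. ∎

### 4.2 Finitely many smooth variables

Put $\eta_*=\delta^{\beta^{3\ell}}$ and $\rho=\eta_*^{4/\alpha}$. We take $K$ large enough that $h\le\eta_*^3$ and $\rho\ge\delta^K$. Choose $\tau\in h\mathbb N\cap[\eta_*^3,2\eta_*^3]$. We extract two kinds of variables from the noise.

* Write the Gaussian part of $Z$ as $\Sigma^{1/2}W$. On each interval $[j\tau,(j+1)\tau]\subset[0,1]$, split $W$ into its linear interpolation and an independent bridge. The normalised increments give $m$ standard normal variables.
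* Let $\varpi$ be the probability density on $(1,2)$ proportional to $e^{-1/((\xi-1)(2-\xi))}$. By (ND), $Z$ has an independent compound Poisson component with jumps $\rho\xi\theta$ and intensity $c\rho^{-\alpha}\,dt\,\sigma(d\theta)\,\varpi(\xi)d\xi$. Each of these jumps gives one variable $\xi$.

Call all these variables $\xi_a$, $a\in A$. Let $\mathcal H$ be the $\sigma$-field generated by the rest of the noise, including the times and directions of the marked jumps. Given $\mathcal H$, the $\xi_a$ are independent, each with density $\varpi_a$ equal to $\varpi$ or to the standard normal density. Moreover
$$\zeta_k=\zeta_k^0+\sum_{a\in A}\xi_a\,t_{a,k}\,z_a ,$$
where $\zeta^0_k$, $t_{a,k}$ and $z_a$ are $\mathcal H$-measurable.

For a Gaussian variable, $z_a$ is a column of $\sqrt\tau\,\Sigma^{1/2}$ and $t_{a,\cdot}$ is the uniform probability on the steps of its interval. For a jump variable, $z_a=\rho\theta$ and $t_{a,\cdot}$ is the point mass at its step. The number of variables satisfies $\||A|\|_{L^p}\le C_p\eta_*^{-4}$.

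Write $\partial_a=\partial/\partial\xi_a$. By (6),
$$\partial_af(x_n)=(Uf)(x_n)B_n^{-1}v_a,\qquad v_a=\sum_kt_{a,k}\,b_kz_a .\tag{11}$$
Define the $N\times N$ matrix $\Gamma=\sum_av_av_a^\top$.

**Lemma 6.** *There is $K_1$ such that $\mathbf P(\det\Gamma<2\delta^{K_1})\le C_p\delta^p$ for all $p$.*

*Proof.* Fix a unit row $w$. We first show that w.h.p. some variable located in $[0,\delta/2]$ satisfies
$$|wv_a|\ge\eta_*^\beta.\tag{12}$$

For small $\delta$, some $I=(i_1,\dots,i_l)\in\mathcal I_\ell$ has $|we_I|\ge\delta$. By the choice of the $C_i$, we have $e_I=D_{i_1}\cdots D_{i_{l-1}}e_{i_l}$, and $i_l\ge1$. By (9), w.h.p. $|wB_k|\le2$ for all $kh\le\delta$.

Apply Lemma 5 repeatedly, using the strong Markov property, with $\eta=\delta,\delta^\beta,\delta^{\beta^2},\dots$. Removing one letter takes at most three applications. So w.h.p. we reach a stopping time $k_*$, with $k_*h\le6\ell\delta^3$, at which $\gamma=(wB_{k_*}e_i)_{1\le i\le m}$ satisfies $|\gamma|\ge\eta_*$.

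Consider the following time window of length $2\tau$. By (9), $wb_k=\gamma^\top+O_P(\eta_*^{3/2})$ uniformly in this window. In case (G), the window contains a full Gaussian interval. In case (J), it contains w.h.p. a marked jump with $|\gamma\cdot\theta|\ge c\eta_*$, because $\tau\rho^{-\alpha}\ge1/\eta_*$. Either way, it contains a variable with $|z_a|\ge c\rho$ and $|\gamma\cdot z_a|\ge c\eta_*|z_a|$. Then w.h.p. $|wv_a|\ge c'\eta_*\rho$, which proves (12).

Now take $\lfloor1/\delta\rfloor$ consecutive subintervals of $[0,1]$, of a common length in $\tau\mathbb N\cap[\delta/2,\delta]$. At the left endpoint $kh$ of each, apply (12) to the unit row $wB_k/|wB_k|$. For small $\delta$, each trial succeeds with conditional probability at least $1/2$. Hence
$$\mathbf P\Big(w\Gamma w^\top<\delta^2\eta_*^{2\beta},\ \max_k|B_k^{-1}|\le\delta^{-1}\Big)\le2^{-\lfloor1/\delta\rfloor}.$$

By Lemma 2, outside an event of probability at most $C_p\delta^p$ we have $\max_k|B_k^{-1}|\le\delta^{-1}$ and $|\Gamma|\le\delta^{-1}\eta_*^{-4}$. Take a union bound over a net of the unit sphere with mesh $\delta^3\eta_*^{2\beta+4}/4$. Its cardinality is polynomial in $1/\delta$. We obtain $\Gamma\ge\frac12\delta^2\eta_*^{2\beta}\,\mathrm{Id}$ outside an event of probability at most $C_p\delta^p$. ∎

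### 4.3 Proof of Proposition 4

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. Put
$$G=\chi(\delta^{-K_1}\det\Gamma),\qquad\mu'(f)=\mathbf E[Gf(x_n)].$$
Lemma 6 gives the first bound.

Where $\Gamma$ is invertible, (11) gives $(U_jf)(x_n)=\sum_a\partial_a[f(x_n)]\,v_a^\top\Gamma^{-1}B_ne_j$. Integrate by parts $r$ times, conditionally on $\mathcal H$:
$$\mu'(U_{j_1}\cdots U_{j_r}f)=\mathbf E\big[f(x_n)\,\mathcal D_{j_r}\cdots\mathcal D_{j_1}G\big],$$
where
$$\mathcal D_jH=-\sum_a\big(\partial_a+(\log\varpi_a)'(\xi_a)\big)\big(H\,v_a^\top\Gamma^{-1}B_ne_j\big).$$
There are no boundary terms. Indeed $\varpi$ vanishes to infinite order at 1 and 2, and all integrands grow at most exponentially in the Gaussian variables.

Let $\Theta$ be 1 plus the largest modulus of a $\zeta$-derivative of order at most $r$ of $B_n$ or of any $b_k$. There are $O(n^{r+1})$ such derivatives. Lemma 2, applied with exponent $p(r+1)$, therefore gives $\mathbf E\Theta^p\le C_{r,p}\,n$ for every $p$. Since each $t_{a,\cdot}$ is a probability and $|z_a|\le C$, the $\xi$-derivatives of $B_n$ and $v_a$ of order at most $r$ are bounded by $C_r\Theta$.

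Put $\Xi=1+\max_{a,\,1\le i\le r}|(\log\varpi_a)^{(i)}(\xi_a)|$. Then $\mathbf E\,\Xi^p\le C_{r,p}\,\mathbf E(1+|A|)\le C_{r,p}\eta_*^{-4}$.

Write $\Gamma^{-1}=\operatorname{adj}\Gamma/\det\Gamma$. The weight contains $r$ sums over $A$, $r$ adjugates, $r$ inverse determinants and at most $r$ differentiations. It vanishes unless $\det\Gamma\ge\delta^{K_1}$. Hence
$$|\mathcal D_{j_r}\cdots\mathcal D_{j_1}G|\le C_r\,\delta^{-2K_1r}(1+|A|)^{2Nr}(\Theta\,\Xi)^{C_r}.$$
By Hölder's inequality its expectation is at most $C_r\,n\,\delta^{-2K_1r}\eta_*^{-8Nr-4}$. This is at most $C_r\,n\,\delta^{-Kr}$ for a suitable $K$ independent of $r$. ∎

## 5. Proof of Theorem 2

**Lemma 7.** *For every $r$ and all small $\varepsilon$ there is a linear operator $S_\varepsilon$ on $C_c^\infty(M)$ such that, for every $k$ and every $n\ge\varepsilon^{-1/2}$,*
$$|S_\varepsilon f|_k\le C\varepsilon^{-k}\|f\|_\infty,\qquad|\mu_n(f-S_\varepsilon f)|\le Cn\,\varepsilon^{r/2}\|f\|_\infty .$$

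*Proof.* For $u\in\mathbb R^N$ put $F(u,x)=f(\Phi_{(0,u)}x)$. Fix a probability density $\phi\in C_c^\infty(\mathbb R^N)$ and define
$$M_\varepsilon f=\int F(\varepsilon u,\cdot)\,\phi(u)\,du,\qquad S_\varepsilon=\sum_{j=1}^r(-1)^{j+1}\binom rjM_{j\varepsilon}.$$

Since $T(0,x)=\mathrm{Id}$, Lemma 1 shows that $T$ is invertible for small $|u|$, and that $T^{-1}$ has bounded derivatives there. By (3), $UF=(\nabla_uF)T^{-1}$. So each derivative of $M_\varepsilon f$ along $U$ can be removed from $F$ by an integration by parts in $u$, at a cost $C/\varepsilon$. This proves the first bound.

For the second, apply Proposition 4 with $\delta^K=\varepsilon^{1/2}$. The measure $\mu_n-\mu'$ contributes at most $C\varepsilon^{r/2}\|f\|_\infty$. Up to sign, $\mu'(f-S_\varepsilon f)$ is the $\phi$-average of the $r$-th finite difference, with step $\varepsilon$, of $t\mapsto\mu'(F(tu,\cdot))$. A flow commutes with its generator, so the $r$-th derivative of this function is $\mu'\big((\sum_ju^jU_j)^rF(tu,\cdot)\big)$. By Proposition 4 its modulus is at most $Cn\varepsilon^{-r/2}\|f\|_\infty$. Multiplying by $\varepsilon^r$ finishes the proof. ∎

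Fix $q$. Define finite signed measures $\omega_0^n,\dots,\omega_q^n$ by the Vandermonde system
$$\mu_{in}=\sum_{j=0}^q(in)^{-j}\omega_j^n,\qquad i=1,\dots,q+1 .$$
Each $\omega_j^n$ is $n^j$ times a fixed linear combination of the $\mu_{in}$. Proposition 3 at order $q+1$ gives
$$|\omega_j^n(f)-\omega_j(f)|\le Cn^{j-q-1}|f|_{K'}.$$

Put $\varepsilon=n^{-1/(2K')}$, and choose $r$ so large that $n\varepsilon^{r/2}\le n^{-q-1}$. Split $f=S_\varepsilon f+(f-S_\varepsilon f)$. Apply the last display to the first part, and Lemma 7 to both. For all $n\ge n_0$ this gives
$$\|\omega_j^n-\omega_j^{2n}\|_{TV}\le Cn^{j-q-1/2}.$$

Sum along $n,2n,4n,\dots$. It follows that $\omega_j$ is a finite signed measure, that $\|\omega_j\|_{TV}\le C$, and that $\|\omega_j^n-\omega_j\|_{TV}\le Cn^{j-q-1/2}$. The equation with $i=1$ now yields
$$\Big\|\mu_n-\sum_{j<q}n^{-j}\omega_j\Big\|_{TV}\le Cn^{-q}.\tag{13}$$
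The values $n<n_0$ are absorbed in the constant.

**The constants in (13) depend only on $q$ and the data.** As limits of linear combinations of transition kernels, the $\omega_j$ are measurable in $x$ and in any parameters of the equation.

If $\mathbf EZ_1=b\ne0$, centre $Z$ and replace $V_0$ by $V_0+\sum_ib^iV_i$. For each $\ell$ this preserves the linear span of $\{V_{[I]}:I\in\mathcal I_\ell\}$, so it preserves (UFG). ∎

## 6. Proof of Theorem 1

### 6.1 The number of cells

Given the earlier cuts, a processed interval of length $s$ contains a Poisson number $k$ of new cut points, with mean at most $\Lambda$. These points are independent and uniform. Each of the $k+1$ pieces is shorter than $\kappa s$ with probability at most $k\kappa$. So the number $k'$ of short pieces satisfies
$$\mathbf Ek'\le\kappa\,\mathbf E\,k(k+1)\le\kappa(\Lambda^2+2\Lambda)\le\tfrac12 .$$
Put $D=2\Lambda+4$. Since $k'\le k+1$, for small $c>0$ we have
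$$\mathbf Ee^{c(k+1)+cDk'}\le1+c(D-1)+O(c^2)\le e^{cD}.$$
By induction on $g$, the total number $\mathcal N_g$ of pieces in the first $g$ generations satisfies $\mathbf Ee^{c\mathcal N_g}\le e^{cD}$. Hence the construction terminates almost surely, and $\mathbf Ee^{c\mathcal N}\le e^{cD}$.

### 6.2 All cells have the same data

Let $Z^u$ be $Z$ with the jumps of size greater than $u$ removed. Condition on all cut points and on the jumps there. By the independence properties of Poisson measures, the noises on different cells are independent. On a cell of length $s$, cut from an interval of length $u$, the noise is a copy of $Z^u$, and
$$\kappa u\le s\le u\le1.$$

Let $b=\mathbf EZ_1^u$. By Cauchy–Schwarz,
$$|b|\le C+\int_{u<[z]\le1}|z|\,\nu(dz)\le Cu^{-1/2}.$$
Let $\alpha(i)$ be the index of the block containing coordinate $i$. Rescale the cell to $[0,1]$ by setting
$$\tilde Z^i_t=s^{-1/\alpha(i)}\big(Z^{u,i}_{st}-st\,b^i\big),\qquad\tilde V_i=s^{1/\alpha(i)}V_i,\qquad\tilde V_0=s\Big(V_0+\sum_ib^iV_i\Big).$$
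This changes neither the solution at the end of the cell nor the scheme.

*The noise.* The process $\tilde Z$ is centred and has Gaussian covariance $\Sigma$. Its jumps in block $j$ are bounded by $\kappa^{-1/\alpha_j}$. The second moment of the Lévy measure of that block is
$$s^{1-2/\alpha_j}\int_{|z|\le u^{1/\alpha_j}}|z|^2\nu_j(dz)\le C(u/s)^{2/\alpha_j-1}\le C.$$
The measure $r^{-1-\alpha_j}dr$ is invariant under the rescaling, and $u\ge s$. So each block with $\alpha_j<2$ keeps its lower bound on $(0,r_0)$. Therefore $\tilde Z$ satisfies (ND) with fixed parameters and exponent $\alpha_*=\min(1,\min_j\alpha_j)$.

*The vector fields.* The constant matrix taking $(V_i)$ to $(\tilde V_i)$ is $O(s^{1/2})$. Its inverse is $O(s^{-\gamma})$, where $\gamma=1+1/\alpha_*$. Both matrices express fields with nonzero index through fields with nonzero index only.

Take $\ell'\ge2\gamma\ell$ and $I\in\mathcal I_{\ell'+1}$ of length $\ell'+1$. Expand $\tilde V_{[I]}$ in three stages.

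1. It is a combination of the $V_{[J]}$, $J\in\mathcal I_{\ell'+1}$, with constant coefficients $O(s^{(\ell'+1)/2})$.
2. Each of these is a fixed $\mathcal A$-combination of the $V_{[J]}$, $J\in\mathcal I_\ell$.
3. Each of those is a combination of the $\tilde V_{[J]}$, $J\in\mathcal I_\ell$, with constant coefficients $O(s^{-\gamma\ell})$.

The total power of $s$ is positive. So the fields $\tilde V_i$ satisfy (UFG) with $\ell'$, and the coefficients and all their derivatives along the $\tilde V_i$ are bounded uniformly in $s$ and $u$.

Hence (13) applies to every cell $c$ with the same constants. Let $P_c$ and $K_c^n$ be the exact and approximate kernels on $c$. In the operator norm on bounded measurable functions,
$$\Delta_c:=K_c^n-P_c=\sum_{j=1}^{q-1}n^{-j}\Omega_{c,j}+O(n^{-q}),\qquad\|\Omega_{c,j}\|\le C_j,\qquad\|\Delta_c\|\le C/n.\tag{14}$$

### 6.3 Assembling the cells

Let $P_s^u$ be the transition kernel of the equation driven by $Z^u$, with $u=\infty$ allowed. Put $T_zf=f\circ\Phi_{(0,z)}$. Conditioning on the jumps with size in $(s,u]$ gives the usual interlacing identity
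$$P_s^u=\mathbf E\big[P^s_{s_0}T_{z_1}P^s_{s_1}\cdots T_{z_k}P^s_{s_k}\big],$$
where $z_1,\dots,z_k$ are those jumps and $s_0,\dots,s_k$ are the spacings. Apply the identity again to each factor with $s_i<\kappa s$, and continue. The construction terminates almost surely, so bounded convergence gives
$$\mathbf Ef(X_1)=\mathbf E\big[P_{c_1}T_{z_1}P_{c_2}\cdots P_{c_{\mathcal N}}f(x)\big].$$
The same formula with $K_c^n$ in place of $P_c$ gives $\mathbf Ef(Y^{(n)})$.

Substitute $K_c^n=P_c+\Delta_c$ from left to right, stopping in each term once $q$ factors $\Delta_c$ have appeared. There are at most $\mathcal N^q$ stopped terms. Each is $O(n^{-q})$, because $P_c$, $K_c^n$ and $T_z$ have norm one, whatever the value of $z$.

There are at most $q\mathcal N^{q-1}$ other terms, each with fewer than $q$ factors $\Delta_c$. Insert (14) in them. This gives an expansion in powers of $1/n$ whose coefficients have norm at most $C\mathcal N^q$ and whose remainder has norm at most $C\mathcal N^qn^{-q}$. Taking expectations and using Section 6.1 proves (2). ∎

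### 6.4 Simulating the increments

The moment-matching idea of Tankov [10] removes the need to sample increments of $Z^u$ exactly.

Fix $q$. On a rescaled cell, replace the Lévy measure on the ball of radius $\varrho=n^{-1/2}$ by a finitely supported measure on that ball with the same moments of orders $2,\dots,2q+2$. Keep the mean and the Gaussian part. The Richter–Tchakaloff theorem [18] says that the integrals of finitely many functions can be matched by a positive measure with at most that many atoms. So the number of atoms depends only on $m$ and $q$. (If the radius is rounded down to a power of 2 in the original units of each block, only countably many such rules occur.)

An increment now consists of a Gaussian vector, a drift, boundedly many Poisson multiples of fixed vectors, and on average $O(1)$ jumps drawn from the Lévy measure outside the ball.

**Proposition 8.** *The modified scheme satisfies (2) at order $q$, with the same $\omega_j$.*

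*Proof.* Mark the modified objects with hats. By Taylor's formula, the difference of the two Lévy generators is bounded by $C\varrho^{2q+1}$ times a local bound on derivatives of order $2q+3$. Duhamel's formula and Lemma 1 give $\|(Q_h-\hat Q_h)f\|_0\le Ch\varrho^{2q+1}\|f\|_{k'}$.

Telescoping with (8), and using Step 4 of Section 3, gives $|\mu_n(f)-\hat\mu_n(f)|\le Cn^{-q-1/2}|f|_{K'}$.

Take $\varepsilon=n^{-1/(2K')}$. Lemma 7 also holds for $\hat\mu_n$, because it needs (ND) only at radii at least $\varepsilon^{1/2}>\varrho$. Splitting $f$ as in Section 5 gives $\|\mu_n-\hat\mu_n\|_{TV}\le Cn^{-q}$ on each cell. Sum over the cells. ∎

## 7. Proof of Theorem 3

### (a) The lower bound

*The equation.* Let $\psi\ge0$ be smooth and 2-periodic, with $\psi=0$ on $[0,1]$ and $\psi(-\frac12)=1$. Let $\chi\ge0$ be smooth, zero near $0$, and equal to 1 for $|x|\ge1$. For $j=1,2$ and a small constant $\varepsilon>0$, define $G_j:\mathbb R\to\mathbb R$ by
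$$e^{-G_j(x)}=(2+\cos jx)\exp\big(\varepsilon\,\chi(x)\,|x|\,\psi(\log|x|+j)\big).$$
Then $G_j'\in C_b^\infty$. In coordinates $(x,\theta_1,\theta_2)$ put $E_j=(1+\cos\theta_j)\partial_{\theta_j}$ and
$$V_0=E_1+E_2,\qquad V_1=\partial_x+\sum_jG_j'(x)\sin\theta_j\,\partial_{\theta_j},\qquad f=-\cos\theta_1-\cos\theta_2 .$$

We have $[V_1,a(x)E_j]=(a'-G_j'a)E_j$ and $[V_0,a(x)E_j]=0$. So all brackets of length at least two are $C_b^\infty$-combinations of $E_1$ and $E_2$, and
$$(\operatorname{ad}V_1)^kV_0=\sum_je^{G_j}\big(e^{-G_j}\big)^{(k)}E_j .$$

For $\varepsilon=0$, the $2\times4$ matrix of these coefficients for $k=1,\dots,4$ has rank two at every $x$. Indeed, its first row never vanishes, while the sum of columns 1 and 3 and the sum of columns 2 and 4 are positive multiples of $(0,\sin2x)$ and $(0,\cos2x)$. By periodicity its smaller singular value is bounded below. The matrix changes by $O(\varepsilon)$ uniformly in $x$, so this persists for small $\varepsilon$. Fix such an $\varepsilon$. Then $E_1$ and $E_2$ are $C_b^\infty$-combinations of these four brackets, and (UFG) holds.

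*The solution.* In the coordinates $u_j=\tan(\theta_j/2)$ we have $V_0=\sum\partial_{u_j}$ and $V_1=\partial_x+\sum G_j'u_j\partial_{u_j}$. The chain rule therefore gives
$$f(X_1)=\sum_j\tanh a_j,\qquad a_j=G_j(Z_1)+\log\int_0^1e^{-G_j(Z_t)}dt .$$
Likewise $f(X^{(n)})=\sum_j\tanh a_j^n$, where $a_j^n$ is defined using the polygonal interpolation $Z^n$ of $Z$.

Let $L$ be a Lipschitz constant of $G_1$ and $G_2$. Let $Z^*$ be the supremum on $[0,1]$ of the modulus of $Z$ with its jumps larger than 1 removed. It has all exponential moments and is independent of those jumps.

*Negative errors are small.* Let $g$ be the shortest of the intervals into which the jumps larger than 1 divide $[0,1]$. The probability density proportional to $e^{-G_j(Z_t)}$ on $[0,1]$ is at most $D=e^{2LZ^*}/g$, and $\mathbf ED^{1/2}<\infty$.

Put $\Delta=\int_0^1(1\wedge L|Z_t-Z_t^n|)\,dt$, so that $\mathbf E\Delta\le Cn^{-1/2}$. Since $Z_1^n=Z_1$, we have $e^{a_j^n-a_j}\ge1-D\Delta$. Hence
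$$\mathbf E(\tanh a_j^n-\tanh a_j)^-\le C\,\mathbf E(1\wedge D\Delta)\le C(\mathbf ED^{1/2})^{1/2}(\mathbf E\Delta)^{1/4}\le Cn^{-1/8}.\tag{15}$$

*One large jump produces a positive error.* Put $C_*=10/\varepsilon$, and choose $R_0$ with $\mathbf P(Z^*\le R_0)\ge\frac12$. Consider the event that $Z^*\le R_0$, that there is exactly one jump $J$ with $|J|>1$, and that $|J|>C_*\log n$. Its probability is at least $c\,\nu(|z|>C_*\log n)$.

On this event choose $j$ with $\log|J|+j\in[0,1]$ modulo 2. Then $|G_j(0)|$ and $|G_j(J)|$ are at most $\log3$. So $|G_j(Z_t)|\le C$ for all $t$, and $a_j\le C$.

There is a point $x'$ with the sign of $J$ such that $e^{-3/2}\le|x'|/|J|\le e^{-1/2}$ and $\psi(\log|x'|+j)=1$. Thus $-G_j(x')\ge\varepsilon|J|/5$. The true path jumps over $x'$. For large $n$, the polygon spends time at least $1/(n(|J|+2R_0))$ within distance 1 of $x'$. Therefore
$$a_j^n\ge\frac{\varepsilon|J|}5-\log(n|J|)-C\ge\frac{\varepsilon|J|}{10}-\log|J|-C.$$
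This tends to infinity with $n$, uniformly on the event. So $\tanh a_j^n-\tanh a_j\ge c$ there for large $n$. Together with (15), this proves (a).

### (b) The upper bound

Let $P_t$ and $Q_h$ refer to the noise with its jumps larger than 1 removed. Step 1 of Section 3, with the coordinate fields in place of the $U_j$, gives $\|Q_h^kg\|_{C^4}\le C\|g\|_{C^4}$ for $kh\le1$. Dynkin's formula gives $\|(P_h-Q_h)g\|_\infty\le Ch^2\|g\|_{C^4}$.

Condition on the jumps larger than 1, and let $S$ be the sum of their moduli. Outside an event of probability $O(h)$ they lie in different steps. Consider a step containing such a jump $J$. By Gronwall's inequality, its approximate kernel has norm at most $e^{C|J|}$ on $C_b^4$. Also, both its exact and its approximate kernel send $g$ to within $\sqrt h\,e^{C|J|}\|g\|_{C^1}$ of $g\circ\Phi_{(0,J)}$.

There are at most $S$ such steps. Telescoping therefore bounds the conditional error by $C(1\wedge\sqrt h\,e^{CS})$. The total error is at most
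$$Cn^{-1/4}+C\,\mathbf P(S>c\log n).$$
If there are $k$ large jumps and $S>u$, one of them exceeds $u/k$. Hence $\mathbf P(S>u)\le Cu^{-\alpha}\,\mathbf Ek^{1+\alpha}$, which proves (b).

### (c) Necessity of exponential moments

Fix a coordinate $i$ and $\lambda>0$. Apply (a) to the process $\lambda Z^i$. This is an equation driven by $Z$, with $C_b^\infty$ fields satisfying (UFG). Weak order one forces
$$\nu(\lambda|z^i|>C_*\log n)\le C_\lambda n^{-1/8}$$
for all large $n$. Hence $\nu(|z^i|>u)=O(e^{-\lambda u/(8C_*)})$. Since $\lambda$ and $i$ are arbitrary, all exponential moments are finite. ∎
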